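\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\REnd}{\mathbb{R}\mathrm{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
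\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lot}{\otimes^{\mathbb L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\sE}{\mathsf E}
\newcommand{\hE}{\widehat{\mathsf E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\hcE}{\widehat{\mathcal E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\title{The pointed derived contraction algebra in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crepant resolution of a Gorenstein singularity, commutative or not, has a derived contraction algebra, and any point of the exceptional fibre equips this algebra with a base point. We prove that the pointed derived contraction algebra determines the singularity whenever the latter is not a hypersurface. There is no restriction on the dimension of the singularity, of its singular locus, or of the fibre. Together with the known case of hypersurfaces, this establishes a pointed version of the derived Donovan--Wemyss conjecture for isolated singularities in every dimension. The underlying result is that a rational Gorenstein singularity which is not a hypersurface is determined, among all complete local rings, by the stable cohomology dga of its residue field. It follows that two isolated rational Gorenstein singularities of the same dimension are isomorphic if and only if there is a rank-preserving equivalence between their dg singularity categories. In place of the Mather--Yau theorem, the proof uses degeneration along a Koll\'ar component.
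\end{abstract}

\section{Introduction}
How much of a singularity can be recovered from the homological algebra of the locus that a resolution contracts? For a smooth threefold flop, Donovan and Wemyss \cite{DW} conjectured that all of it can, from their \textbf{contraction algebra}. Booth \cite{Boo19} enhanced this algebra to a differential graded algebra (\textbf{dga}), the \textbf{derived contraction algebra}, and used a theorem of Hua and Keller \cite{HK} to show that the enhancement determines the base. The original conjecture is now a theorem \cite{JKM}, the derived version is known for singular Gorenstein threefold flops \cite{Boo26}, and Brown and Wemyss have used contraction algebras to classify smooth simple threefold flops \cite{BW}.

The theorem of Hua and Keller recovers the Tjurina algebra from the singularity category and then applies the Mather--Yau theorem, so it is confined to hypersurfaces. Beyond threefold flops this is a severe restriction. An isolated hypersurface singularity of dimension at least four is factorial, and so is never the base of a flop. The bases of the standard and Mukai flops in these dimensions are not hypersurfaces, and neither are most quotient singularities, toric singularities, or cones over Fano varieties.

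In this paper we prove a reconstruction theorem which covers the Gorenstein members of all of these classes. It uses one more piece of data than the theorem for hypersurfaces, namely a base point. We do not know whether the base point can be omitted.

\subsection{The derived Donovan--Wemyss conjecture}
Let $\pi:X\to\spec R$ be a crepant resolution of a Gorenstein singularity. The complexes on $X$ with vanishing derived pushforward form the derived category of a dga $\Gamma$, well defined up to derived Morita equivalence, which we call the derived contraction algebra. When $X$ is derived equivalent to a ring $A=\End_R(R\oplus M)$ via a tilting bundle containing $\mathcal O_X$, one may take for $\Gamma$ the derived quotient $A/^{\mathbb L}AeA$ of Braun--Chuang--Lazarev \cite{BCL} at the idempotent $e=\mathrm{id}_R$; this is Booth's definition. One can also start from such a ring $A$ without any $X$. We refer to both kinds of resolution as \textbf{crepant models} (\ref{models}).

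The skyscraper sheaf at a point of the closed fibre projects to a perfect $\Gamma$-module, the \textbf{base point}. On the algebraic side one uses the simple $A$-module at the vertex $e$. A derived Morita equivalence is \textbf{pointed} if it matches the base points modulo bounded below modules, a condition which does not depend on the chosen points.

\begin{thma}[pointed derived Donovan--Wemyss conjecture (\ref{thmA})]
Let $R$ and $R'$ be rational Gorenstein singularities with crepant models. Assume either that $R$ is not a hypersurface, or that $R$ and $R'$ are isolated of the same dimension. If there is a pointed derived Morita equivalence between the derived contraction algebras, then $R\cong R'$.
\end{thma}

Rationality is automatic for the base of a crepant resolution, and for the base of a noncommutative crepant resolution of a variety \cite{SV}. Non-isolated hypersurfaces are not treated here.

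\subsection{Stable cohomology}
The \textbf{stable cohomology dga} $\hE(R)$ of a local ring $R$ is the endomorphism dga of the residue field $k$ in the dg singularity category $\Dsg(R)$. Its cohomology was studied by Buchweitz \cite{Buc} and by Avramov and Veliche \cite{AV}. We deduce Theorem A from the following statement, in which no resolution appears.

\begin{thmb}[\ref{kollar} and \ref{thmB}]
Let $R$ be a rational Gorenstein singularity which is not a hypersurface, and let $R'$ be any complete local ring. If $\hE(R)$ and $\hE(R')$ are quasi-isomorphic dgas, then $R\cong R'$.
\end{thmb}

The same conclusion holds for many singularities which are not rational (\ref{others}). Koszul duality recovers $R$ from $\sE(R)=\REnd_R(k)$. The difficulty is that $\hE(R)$ is a localisation of $\sE(R)$, and a quasi-isomorphism between two localisations need not respect the dgas being localised.

\subsection{Singular equivalences}
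Kalck \cite{Kal} determined all complete local rings having the dg singularity category of a given isolated hypersurface. He also showed that for any other isolated Gorenstein singularity the category determines the dimension, and observed that Kn\"orrer periodicity gives the only known singular equivalences between non-isomorphic complete local Gorenstein $\mathbb C$-algebras. We show that for rational singularities a numerical condition rules out any others.

\begin{thmc}[\ref{thmC}]
Two isolated rational Gorenstein singularities of the same dimension are isomorphic if and only if there is a quasi-equivalence between their dg singularity categories which preserves the ranks of maximal Cohen--Macaulay modules without free summands.
\end{thmc}

Theorems B and C can be compared with Linckelmann's theorem \cite{Lin} that a stable equivalence of Morita type between self-injective algebras which preserves the simple modules comes from a Morita equivalence.

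\subsection{The method}
A theorem of Xu \cite{Xu} and Li--Xu \cite{LX} degenerates $R$ to a normal graded ring $R_0$ along a divisor computing the log canonical threshold of the maximal ideal. If $R$ has dimension $d$ and is not a hypersurface, this threshold is less than $d-1$. That is exactly the inequality needed to separate, by weights, the Ext-algebra of $R_0$ from the rest of its stable cohomology. We use this separation to show that any $R'$ with the same stable cohomology as $R$ also degenerates to $R_0$.

We then compare the two deformations of $R_0$ order by order. At each step their difference is a Hochschild class which vanishes in stable cohomology. This forces it to come from a global $(d-2)$-form, and commutativity forces that form to vanish on the smooth locus. The order-by-order argument follows the pattern of Campos, Petersen, Robert-Nicoud and Wierstra's proof \cite{CPRW} that commutative dgas which are quasi-isomorphic as dgas are quasi-isomorphic as commutative dgas.

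\subsection{Notation and conventions}
We work over $k=\mathbb C$, and all maps and functors are $k$-linear. A \textbf{complete local ring} is a commutative noetherian complete local $k$-algebra with residue field $k$. A \textbf{singularity} is the completed local ring of a variety at a closed point. A \textbf{hypersurface} is a local ring whose embedding dimension exceeds its dimension by at most one. Maximal Cohen--Macaulay is abbreviated to MCM.

Complexes are graded cohomologically by \textbf{degree}. Many also carry a second grading, by \textbf{weight}, which produces no signs. The \textbf{$a$-invariant} of a connected graded Gorenstein ring $R_0$ of dimension $d$ is the weight $a$ of $\Ext^d_{R_0}(k,R_0)$; equivalently, the canonical module is generated in weight $-a$. Hochschild cochains are normalised, and we suppress the usual Koszul signs.

\subsection{Structure of the paper}
Section 2 collects facts on stable cohomology and Koszul duality. In Section 3 we construct the degeneration and a filtered model for $\hE(R)$. In Section 4 we prove Theorem B, and in Section 5 we deduce Theorems A and C.

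\section{Preliminaries}
In this section we recall what we need about stable cohomology and $A_\infty$-algebras. We also record that stable cohomology is orthogonal to the trivial module over the Ext-algebra (\ref{null}).

\subsection{Stable cohomology}
\begin{defn}
Let $S$ be a commutative algebra over a commutative ring $B$, with an augmentation $S\to B$. Put $\sE(S)\coloneqq\REnd_S(B)$, and let $\hE(S)$ be the endomorphism dga of $B$ in the dg quotient $\thick(B,S)/\thick(S)$. Write $\cE(S)$ and $\hcE(S)$ for their cohomology algebras.
\end{defn}
The description of morphisms in a dg quotient \cite{Dri} gives an exact triangle of $\sE(S)$-bimodules
\begin{equation}\label{tri}
B\lot_S\RHom_S(B,S)\longrightarrow\sE(S)\longrightarrow\hE(S)\longrightarrow
\end{equation}
in which the first map is composition. For a local ring $R$ we take $B=k$. In this case the two dgas are unchanged by completion, and $\hcE(R)=0$ if and only if $R$ is regular. Put $b_j(R)\coloneqq\dim\Tor_j^R(k,k)$.

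\begin{prop}\label{facts}
Let $R$ be a complete local ring of dimension $d$ which is not regular.
\begin{enumerate}
\item[\emph{i)}] The algebra $\cE(R)$ is generated by classes of $R$-linear derivations, of positive degree, of the acyclic closure of $k$ \emph{\cite[10.2.1]{Avr}}. It has no nonzero finite-dimensional graded left ideal \emph{\cite[\S5.1]{AV}}.
\item[\emph{ii)}] The numbers $b_j(R)$ are bounded if and only if $R$ is a hypersurface \emph{\cite[\S8.1]{Avr}}.
\item[\emph{iii)}] If $\hcE^0(R)$ is finite-dimensional then $R$ is Gorenstein \emph{\cite[6.4]{AV}}.
\item[\emph{iv)}] If $R$ is Gorenstein then \eqref{tri} yields exact sequences \emph{\cite[\S5.1]{AV}}
$$0\to\cE^j(R)\to\hcE^j(R)\to\Tor^R_{d-1-j}(k,k)\otimes\Ext^d_R(k,R)\to0.$$
\item[\emph{v)}] If $R$ is Gorenstein then there is a linear form on $\hcE^{d-1}(R)$ which makes each product $\hcE^j(R)\times\hcE^{d-1-j}(R)\to\hcE^{d-1}(R)$ into a perfect pairing. This is Auslander--Reiten duality; see \emph{\cite{Buc}} and \emph{\cite[\S4]{BJO}}.
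\end{enumerate}
\end{prop}

\begin{lem}\label{null}
Let $R$ be a Gorenstein local ring, and put $\sE=\sE(R)$ and $\hE=\hE(R)$. Then $k\lot_{\sE}\hE\simeq0$ and $\RHom_{\sE}(k,\hE)\simeq0$, where $k$ is the trivial right module.
\end{lem}
\begin{proof}
The right $\sE$-module $N=\RHom_R(k,R)$ is a shift of $k$. Evaluation identifies $N\lot_\sE k$ with the local cohomology complex $\mathbb R\Gamma_\m R$ \cite[\S\S4, 5, 9]{DGI}. So applying $N\lot_\sE-$ to the first map of \eqref{tri} gives the canonical map $\mathbb R\Gamma_\m R\lot_RN\to N$. This is a quasi-isomorphism because $N$ has torsion cohomology, and the first claim follows. By \ref{facts}~v), the linear dual of $\hE$ is a shift of $\hE$ as a right dg module. Hence the second claim is the dual of the first.
\end{proof}

\subsection{$A_\infty$-algebras and Koszul duality}
We use the standard theory of $A_\infty$-algebras \cite{Lef}, including homotopy transfer and strictly unital models. An $A_\infty$-morphism whose linear part is a split injection can be made strict by changing the structure on the target by an isomorphism. The linear part of an $A_\infty$-morphism can be replaced by any chain homotopic map, at the cost of changing the higher components \cite{Mar}.

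Let $E=k\oplus\bar E$ be a strictly unital $A_\infty$-algebra, with $\bar E$ in positive degrees and finite-dimensional in each degree. For degree reasons $\bar E$ is closed under all operations. Write $\widehat\Omega E$ for the dual of the bar construction. This is the completed tensor algebra on $\bar E^*[-1]$, and it computes $\REnd_E(k)$. The double centraliser theorem \cite[\S4]{DGI} then takes the following form.

\begin{prop}\label{koszul}
If $E\simeq\sE(R)$ for a complete local ring $R$, then the cohomology of $\widehat\Omega E$ is $R$, placed in degree zero. The same holds weight by weight for a finitely generated connected graded commutative ring.
\end{prop}

\section{Degenerations}
In this section we degenerate a rational Gorenstein singularity to a graded ring satisfying a numerical inequality (\ref{kollar}). We then exhibit its stable cohomology as a deformation of the stable cohomology of the graded ring (\ref{model}).

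\subsection{Koll\'ar components}
\begin{setup}\label{setup}
Let $R$ be a Gorenstein complete local ring of dimension $d$ which is not a hypersurface. Let $R=F^0\supseteq F^1=\m\supseteq F^2\supseteq\cdots$ be a multiplicative filtration by ideals, defining the $\m$-adic topology. Assume that $R_0\coloneqq\gr_FR$ is finitely generated, normal and Gorenstein. Let $a$ be its $a$-invariant and $w$ its least positive weight, and assume that
$$\delta\coloneqq(d-1)w+a>0.$$
\end{setup}

Recall that rational Gorenstein singularities are the same as klt Gorenstein singularities \cite[5.24]{KM}.

\begin{lem}\label{lct}
Let $x\in Y$ be a rational Gorenstein point of a $d$-dimensional variety. If $\lct(\m_x)\geq d-1$ then $\mathcal O_{Y,x}$ is a hypersurface.
\end{lem}
\begin{proof}
For $d\leq2$ the point is smooth or Du Val. Let $d\geq3$, so that $c\coloneqq\lct(\m_x)>1$, and let $H$ be a general hyperplane section through $x$. On a log resolution on which $\m_x$ becomes $\mathcal O(-Z)$, the pullback of $H$ is $Z+H'$, with $H'$ smooth and transverse to the exceptional locus. Hence, near $x$, the pair $(Y,H)$ is plt and $(Y,H,\m_x^{c-1})$ is log canonical. By adjunction \cite[5.50, 5.51]{KM}, $H$ is normal and klt at $x$, and its maximal ideal has threshold at least $c-1$. By induction $H$ is a hypersurface at $x$, and so $Y$ is too.
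\end{proof}

\begin{prop}\label{kollar}
Every rational Gorenstein singularity which is not a hypersurface has a filtration as in Setup \ref{setup}.
\end{prop}
\begin{proof}
Write $R=\widehat{\mathcal O}_{Y,x}$, where $Y$ is affine and klt and $\omega_Y$ is freely generated by a form $\theta$. We use the following theorem: for a klt point $x$, the threshold $\lct(\m_x)$ is computed by a prime divisor $D$ centred at $x$, called a Koll\'ar component, whose associated graded ring is finitely generated and of klt type. See \cite[Lemma 1]{Xu}, \cite[\S2]{LX}, or the survey \cite[\S3]{Zhu}. Filter $R$ by $\ord_D$. Then $R_0$ is normal and Cohen--Macaulay, and $w=\ord_D(\m_x)$. The log discrepancy of $D$ is $\ell=w\lct(\m_x)$.

Let $\mathcal Y$ be the spectrum of the extended Rees algebra $\bigoplus_{i\in\mathbb Z}\{f:\ord_Df\geq i\}\,\tau^{-i}$, where $\tau$ has weight $-1$. The divisor $\tau=0$ is $\spec R_0$ and its complement is $Y\times\mathbb G_m$, so $\mathcal Y$ is normal and Cohen--Macaulay. Take coordinates $z,y_1,\dots,y_{d-1}$ at a general point of $D=\{z=0\}$, so that $\theta$ is a unit times $z^{\ell-1}dz\wedge dy$. Then $z/\tau$, the $y_i$ and $\tau$ are coordinates on $\mathcal Y$ at a general point of $\spec R_0$. It follows that $\tau^{-\ell}\theta\wedge d\tau$ generates $\omega_{\mathcal Y}$ in codimension one, and hence everywhere. By adjunction, $\omega_{R_0}$ is freely generated by the residue of $\tau^{-\ell}\theta\wedge d\tau/\tau$, which has weight $\ell$. So $R_0$ is Gorenstein with $a=-\ell$, and
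$$\delta=w\,(d-1-\lct(\m_x))$$
is positive by \ref{lct}.
\end{proof}

\begin{rmk}\label{others}
Setup \ref{setup} also holds for every non-hypersurface with normal Gorenstein tangent cone. Indeed, in that case $w=1$, and $d+a\geq2$ is the socle degree of an Artinian reduction. It holds as well for the completion of any normal graded Gorenstein non-hypersurface with $a\geq0$.
\end{rmk}

\subsection{A filtered model for stable cohomology}
From now until the end of Section 4 we work in Setup \ref{setup}. Since $R$ is singular so is $R_0$, and in particular $d\geq2$. Put
$$E\coloneqq\cE(R_0)\ \subseteq\ G\coloneqq\hcE(R_0).$$
We regard these as vector spaces graded by degree and by weight. They are finite-dimensional in each degree.

\begin{prop}\label{model}
There is a strictly unital $A_\infty$-structure $m=m^{(0)}+m^{(1)}+\cdots$ on $G$, where $m^{(i)}$ raises weight by $i$, whose operations all preserve $E$. With the structure $m$, the inclusion $E\subseteq G$ is a model for $\sE(R)\to\hE(R)$. With the structure $m^{(0)}$, it is a minimal model for $\sE(R_0)\to\hE(R_0)$.
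\end{prop}
\begin{proof}
Let $\mathcal R=\bigoplus_{i\in\mathbb Z}F^i\tau^{-i}$, where $F^i=R$ for $i\leq 0$. This is a noetherian graded ring with a unique homogeneous maximal ideal, and it is flat and augmented over $\Lambda=k[\tau]$. The minimal graded free resolution of $\Lambda$ over $\mathcal R$ has terms of finite rank. It specialises at $\tau=0$ to the minimal resolution of $k$ over $R_0$, and at $\tau=1$ to a resolution of $k$ over $R$. So \eqref{tri} shows that $\sE(\mathcal R)\to\hE(\mathcal R)$ specialises to the two maps in the statement.

A complex of graded $\Lambda$-modules with finitely generated cohomology in each degree is quasi-isomorphic to a complex of finite free modules whose differential is divisible by $\tau$. For our two dgas these complexes are $E\otimes\Lambda$ and $G\otimes\Lambda$. Transfer the algebra structures and the morphism to them. The linear part of the morphism is injective modulo $\tau$, hence split injective, so we may arrange that the morphism is the strict inclusion. Now put $\tau=1$.
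\end{proof}

Note that the differential $m_1$ need not vanish. Define the \textbf{height} of an element of degree $j$ and weight $i$ to be $i+jw$.

\begin{lem}\label{height}
We have $G=E\oplus C$, where $E$ is the part of height at most $0$ and $C$ is the part of height at least $\delta$.
\end{lem}
\begin{proof}
The weights of $\Tor_j^{R_0}(k,k)$ are at least $jw$. So the weights of $E^j$ are at most $-jw$, and by \ref{facts}~iv) the weights of $G^j/E^j$ are at least $(d-1-j)w+a=\delta-jw$.
\end{proof}

\begin{defn}
A strictly unital $A_\infty$-structure $\mu$ on $G$ is \textbf{admissible} if its operations preserve $E$ and $\mu=\sum_{i\geq 0}\mu^{(i)}$, where $\mu^{(i)}$ has weight $i$ and $\mu^{(0)}=m^{(0)}$. In this case put $R_\mu\coloneqq H^0(\widehat\Omega(E,\mu))$.
\end{defn}

By \ref{koszul} we have $R_m\cong R$. For general $\mu$ the ring $R_\mu$ need not be commutative.

The generators of $\widehat\Omega=\widehat\Omega(E,\mu)$ have positive weights, with finitely many in each weight. So $\widehat\Omega$ has a complete decreasing filtration $F$ by weight, whose associated graded is a resolution of $R_0$. Thus $R_\mu$ is filtered, with associated graded $R_0$.

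For $n\geq1$ put $B_n=k[\tau]/\tau^n$. Let $\Omega_n(\mu)$ be the tensor algebra over $B_n$ on $\bar E^*[-1]$, with differential dual to $\sum\tau^i\mu^{(i)}$. Since its reduction modulo $\tau$ resolves $R_0$, it is a resolution of
$$S_n(\mu)\coloneqq H^0(\Omega_n(\mu)),$$
and $S_n(\mu)$ is a flat graded deformation of $R_0$ over $B_n$. The weight $i$ part of $\Omega_n(\mu)$ is $F^i\widehat\Omega/F^{i+n}\widehat\Omega$, and therefore
\begin{equation}\label{rees}
S_n(\mu)\cong\bigoplus_{i\in\mathbb Z}F^iR_\mu/F^{i+n}R_\mu.
\end{equation}
In particular $S_n(\mu)$ is commutative when $R_\mu$ is, and $R_\mu/F^n$ depends only on the $\mu^{(i)}$ with $i<n$.

\section{Recovering the singularity}
In this section we prove Theorem B. We first show that a second ring with the same stable cohomology has the form $R_{m'}$, for an admissible structure $m'$ which is conjugate to $m$ (\ref{transport}). The conjugation does not preserve $E$. We then prove an infinitesimal Torelli theorem (\ref{torelli}), which lets us replace it, to any finite order, by one that does.

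\subsection{The position of a second Ext-algebra}
Write $\cE=\cE(R)$ and $\hcE=\hcE(R)$. The differential $m_1$ raises height, so it preserves $C$ as well as $E$. Hence
$$\hcE=\cE\oplus\cC,\qquad\text{where }\cC\coloneqq H(C,m_1).$$
By \ref{facts}~iv), $\cC^j$ vanishes for $j\geq d$, and $\cC^{d-1}$ is spanned by one nonzero element $\sigma$. Since $m_2$ does not lower total height, $\cC$ is closed under multiplication and $\cC^0$ is nilpotent. In particular the ring $\hcE^0=k\oplus\cC^0$ is local.

Complements to $\cE$ which are $\cE$-submodules were constructed in \cite[9.2]{AV} and \cite{Fer} under a hypothesis on the depth of $\cE$. We need this property for the particular complement $\cC$.

\begin{lem}\label{submodule}
We have $\cE\cdot\cC\subseteq\cC$.
\end{lem}
\begin{proof}
We first show that $\xi\sigma=0$ for $\xi\in\cE^j$ with $j>0$. The nilpotent algebra $\cC^0$ preserves the line $k\sigma$, so it annihilates $\sigma$. Suppose that $\xi\sigma\neq0$. By \ref{facts}~v) there is a $z\in\hcE^{-j}$ with $z\xi\sigma\ne0$, and so $z\xi$ is a unit. As $\hcE^0$ is local, $\xi$ is invertible. But then the $b_i(R)$ are bounded, contradicting \ref{facts}~ii).

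Next we make the algebra $\cT=\Tor^R(k,k)$ act. Let $P\to k$ be a semifree commutative dg $R$-algebra resolution. By \eqref{tri}, $\hcE$ is the cohomology of
$$\cone\big(P\otimes_R\Hom_R(P,R)\longrightarrow\Hom_R(P,P)\big).$$
Multiplication on the target and on the source make this cone a dg module over $P\otimes_RP$. So $\hcE$ is a $\cT$-module, in a way independent of $P$. Since $\Hom_R(P,R)\simeq k[-d]$, the quotient module $\hcE/\cE$ is free of rank one on the class of $\sigma$. Left multiplication by $\cE$ is induced by the action of $\End_R(P)$ on the target. If $\xi$ is the class of a derivation of $P$, we therefore have
\begin{equation}\label{leibniz}
\xi\,(t\cdot z)=\xi(t)\cdot z\pm t\cdot(\xi z)\qquad(t\in\cT,\ z\in\hcE),
\end{equation}
where $\xi$ acts on $\cT=H(P\otimes_RP)$ through the factor corresponding to the target.

The module structure can equally be constructed for $\mathcal R\to\Lambda$. Filter $\cT$ and $\hcE$ by letting $F^i$ be the image, under $\tau\mapsto1$, of the weight $i$ part of the corresponding group for $\mathcal R$. Then $F^i\cT\cdot F^{i'}\hcE\subseteq F^{i+i'}\hcE$. Computing with the minimal complexes in the proof of \ref{model} gives $\cT_n=F^{nw}\cT_n$ and $\cC^j=F^{1-jw}\hcE^j$. So $\cC$ is a $\cT$-submodule. It maps isomorphically onto $\hcE/\cE$, whence $\cC=\cT\cdot\sigma$. By \eqref{leibniz} and the first paragraph, $\cC$ is stable under the classes of derivations of positive degree. These generate $\cE$ by \ref{facts}~i).
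\end{proof}

Now let $R'$ be a complete local ring, and fix a quasi-isomorphism $\hE(R')\simeq\hE(R)$. Then $R'$ is singular, and it is Gorenstein by \ref{facts}~iii). We identify $\cE'\coloneqq\cE(R')$ with a subalgebra of $\hcE$.

\begin{lem}\label{graph}
The projection $\cE'\to\cE$ along $\cC$ is bijective.
\end{lem}
\begin{proof}
Let $d'=\dim R'$ and $N=\max(d,d')$. In degrees at least $N$ we have $\cE'=\hcE=\cE$. If $c\in\cE'\cap\cC$ is homogeneous, then $(\cE')^{\geq N}c\subseteq\cC^{\geq N}=0$ by \ref{submodule}. So $\cE'c$ is finite-dimensional, and $c=0$ by \ref{facts}~i). Thus the projection is injective.

Put $b_j=b_j(R)$ and $b_j'=b_j(R')$. We have shown that $b_j'\leq b_j$, with equality for $j\gg0$. By \ref{facts}~iv),
$$b_j+b_{d-1-j}=b'_j+b'_{d'-1-j}\qquad\text{for all }j\in\mathbb Z.$$
If $d\neq d'$, then taking $j\ll0$ shows that the $b_j$ are eventually periodic, contradicting \ref{facts}~ii). So $d=d'$, and the displayed equation forces $b_j'=b_j$ for all $j$.
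\end{proof}

Let $\mathfrak g$ be the product, over all $i>0$, of the spaces of weight $i$ Hochschild cochains on $G$. It is a graded Lie algebra under the Gerstenhaber bracket, with $\mathfrak g^0$ consisting of cochains of Hochschild degree one. Write $F^n\mathfrak g$ for the part of weight at least $n$. The elements of $\mathfrak g^0$ without a component of arity zero exponentiate to a group of automorphisms of the tensor coalgebra on $G[1]$. This group acts on $A_\infty$-structures by conjugation, and we call two structures in the same orbit \textbf{gauge equivalent}.

\begin{prop}\label{transport}
There is an admissible structure $m'$, gauge equivalent to $m$, with $R_{m'}\cong R'$.
\end{prop}
\begin{proof}
Give $\cE'$ the structure of a minimal model of $\sE(R')$. The map $\sE(R')\to\hE(R')\simeq\hE(R)$ restricts to a morphism of non-unital $A_\infty$-algebras $\bar\cE'\to(G,m)$.

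Choose a contractible subcomplex $D\subseteq(\bar E,m_1)$ complementary to a space of representatives for cohomology. Make $V=\bar\cE'\oplus D$ into an $A_\infty$-algebra by letting $m_1$ be the only operation involving $D$. The inclusion $D\to G$ is null-homotopic. So we may modify the composite $V\to\bar\cE'\to G$ to a morphism $f$ whose linear part is unchanged on $\bar\cE'$ and is the inclusion on $D$.

All components of $f$ take values in positive degrees. Project them to $\bar E$ along $C$. The resulting linear component $V\to\bar E$ is bijective by \ref{graph}, so the projected components define an isomorphism between the tensor coalgebras on $V[1]$ and $\bar E[1]$. Transporting structure along it, we may assume that $V=\bar E$ as a graded vector space, and that $f$ is the inclusion plus a family of maps
$$\varphi_r:\bar E^{\otimes r}\longrightarrow C\qquad(r\geq1),$$
with $\varphi_r$ of degree $1-r$.

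By \ref{height}, an input of total degree $j$ has weight at most $-jw$. The output has degree $j+1-r$, so its weights are at least $\delta-(j+1-r)w$. Thus $\varphi_r$ raises weight by at least $\delta+(r-1)w>0$. Extend $\varphi$ to a cochain on $G$ which vanishes whenever an input lies in $k\oplus C$. Then $\varphi\in\mathfrak g^0$.

Since $\varphi$ takes values in $C$, the coalgebra automorphism $g=\exp\varphi$ has components $\mathrm{id}+\varphi$, and so restricts to $f$. Put $m'=g^{-1}mg$. Then $m'$ is strictly unital with weight zero part $m^{(0)}$, and the inclusion $V\to(G,m')$ is a strict morphism. So $m'$ is admissible and $(E,m')\simeq\sE(R')$. Now apply \ref{koszul}.
\end{proof}

\subsection{An infinitesimal Torelli theorem}
Fix $n\geq1$, and put $B=B_n$ and $S=S_n(m)$. The ring $S$ is commutative and Gorenstein of dimension $d$. Let $E_B\subseteq G_B$ be the $B$-linear $A_\infty$-algebras $E\otimes B\subseteq G\otimes B$ with structure $\sum\tau^im^{(i)}$. In the rest of this subsection tensor products and Hochschild complexes are taken over $B$, and a Hochschild complex is the direct sum of its weight components. Put $S^e=S\otimes S$. Let $U\subseteq\spec S$ be the locus which is smooth over $B$. Since $R_0$ is normal, the complement $Z$ of $U$ has codimension at least two.

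Let $\xi_i$ be a homogeneous basis of $E^1$, and let $x_i\in S$ be the images of the dual generators. The defining relations of $S$ say that $\kappa=\sum x_i\otimes\xi_i$ is a Maurer--Cartan element of $S\otimes E_B$. For $N$ one of the $E_B$-bimodules $E_B$, $G_B$, $G_B/E_B$, define
$$\Phi(N)\coloneqq S\otimes N\otimes S,\qquad \partial\nu=\sum m(\kappa,\dots,\kappa,\nu,\kappa,\dots,\kappa).$$
Here the copies of $\kappa$ on the left use the first factor $S$, and those on the right use the second. The sum is finite for reasons of weight, and $\Phi(N)$ is a complex of finite free $S^e$-modules. Write $L(N)\coloneqq S\otimes_{S^e}\Phi(N)$, an underived tensor product, and put $L\coloneqq L(E_B)$.

\begin{lem}\label{phi}\hfill
\begin{enumerate}
\item[\emph{i)}] Evaluation $c\mapsto\sum c(\kappa,\dots,\kappa)$ is a quasi-isomorphism $C^*(E_B,N)\to L(N)$.
\item[\emph{ii)}] Ignoring weights, $\Phi(E_B)\simeq S[-d]$.
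\item[\emph{iii)}] The complex $\Phi(G_B)$ is acyclic, and $L(G_B)$ is acyclic over $U$.
\end{enumerate}
\end{lem}
\begin{proof}
For i), fix a weight and filter both sides by the degree of the output in $N$. The filtrations are complete and exhaustive. Those terms of the Hochschild differential which apply an operation of $N$ strictly raise this degree. So the map on the $j$th graded piece is the quasi-isomorphism $\Omega_n(m)\otimes N^j\to S\otimes N^j$.

For the other two parts we use a form of Nakayama's lemma. Let $Y$ be a complex of graded free $S$-modules, each with weights bounded below. If $Y\otimes_Sk$ is acyclic, then so are $Y/\tau Y$ and $Y$. Indeed, the filtration of $Y/\tau Y$ by the weight of the coefficients in $R_0$ is finite in each degree and weight, and its graded pieces are sums of copies of $Y\otimes_Sk$. Moreover $Y$ is a finite extension of copies of $Y/\tau Y$.

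For ii), the $S^e$-dual of $\Phi(E_B)$ is a complex $S\otimes E_B^*\otimes S$ in nonpositive degrees, augmented to $S$ by multiplication. Reducing one factor $S$ to $k$ gives the twisted tensor product of $R_0$ with $E^*$. This resolves $k$, because $\Omega_1(m)$ resolves $R_0$. So $S\otimes E_B^*\otimes S$ resolves $S$, and $\Phi(E_B)\simeq\RHom_{S^e}(S,S^e)$. This is $S[-d]$, since $S^e$ and $S$ are graded Gorenstein rings of dimensions $2d$ and $d$.

For iii), reduce the first factor $S$ of $\Phi(G_B)$ to $k$. By the argument for i), the result computes $\RHom_E(k,G)$ for the structure $m^{(0)}$, which vanishes by \ref{null}. So $\Phi(G_B)$ and its reduction modulo $\tau$ are acyclic. An acyclic complex of finite free modules over a regular local ring is contractible. Hence $\Phi(G_B)/\tau$ is contractible at each point of $U\times U$. It follows that $L(G_B)/\tau$, and therefore $L(G_B)$, is acyclic over $U$.
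\end{proof}

In particular $HH^2(E_B,E_B)=H^2(L)$ is an $S$-module.

\begin{prop}\label{torelli}
Suppose that $\alpha\in HH^2(E_B,E_B)$ vanishes after localisation at every point of $U$, and maps to zero in $HH^2(E_B,G_B)$. Then $\alpha=0$.
\end{prop}
\begin{proof}
Put $K=L(G_B/E_B)[-1]$, so that there is an exact triangle of complexes of $S$-modules
$$K\xrightarrow{\ \iota\ }L\longrightarrow L(G_B)\longrightarrow.$$
By \ref{phi}~i) we can write $\alpha=\iota(c)$ with $c\in H^2(K)$. By \ref{phi}~iii) the map $\iota$ is a quasi-isomorphism over $U$, so $c$ also vanishes at every point of $U$.

The complex $\Phi(G_B/E_B)[-1]$ consists of free modules and is bounded above. By \ref{phi}~ii) and iii) it is quasi-isomorphic to $S[-d]$. Hence $K\simeq(S\lot_{S^e}S)[-d]$. In characteristic zero, the Hochschild--Kostant--Rosenberg map therefore gives a morphism
$$K\longrightarrow\bigoplus_{p\geq0}\Omega^p_{S/B}[p-d]$$
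in the derived category of $S$, which is an isomorphism over $U$ \cite[\S\S1.3, 3.4]{Lod}. It sends $c$ to a K\"ahler form $\omega\in\Omega^{d-2}_{S/B}$, and $\omega|_U=0$. Because this morphism is defined on all of $\spec S$, the image of $c$ in the hypercohomology group
$$\mathbb H^2(U,K)\cong\bigoplus_{q\geq0}H^q(U,\Omega^{d-2+q}_{S/B})$$
is $(\omega|_U,0,0,\dots)$, which is zero. So $\alpha$ maps to zero in $\mathbb H^2(U,L)$.

It remains to show that $H^2(L)\to\mathbb H^2(U,L)$ is injective. The complex $L$ consists of free $S$-modules in nonnegative degrees, and its first differential vanishes by strict unitality. So $L=S\oplus L^{\geq1}$ and $H^2(L)=H^2(L^{\geq 1})$. Since $S$ is Cohen--Macaulay and $Z$ has codimension at least two, we have $H^i_Z(S)=0$ for $i<2$. Thus $\mathbb H^2_Z(L^{\geq1})=0$, which gives the claim.
\end{proof}

\subsection{The reconstruction theorem}
Let $\mathfrak p\subseteq\mathfrak g$ be the Lie subalgebra of cochains which send $\bar E^{\otimes r}$ into $E$ for all $r\geq0$, and let $\mathfrak k\subseteq\mathfrak p$ consist of those which send it to zero. Then $\mathfrak p/\mathfrak k$ is the space of Hochschild cochains on $E$ of positive weight. Elements of $\mathfrak p$ have no component of arity zero, because $E$ has no positive weights. Conjugation by $\exp\mathfrak p^0$ preserves admissibility, and does not change $R_\mu$ up to isomorphism.

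\begin{lem}\label{acyclic}
For each $n$, the complex $\mathfrak k/F^{n+1}\mathfrak k$ with differential $[-,m]$ is acyclic.
\end{lem}
\begin{proof}
It is enough to treat a single weight, with the structure $m^{(0)}$. The right $E$-module $G/E$ is the union of its finite-dimensional submodules $(G/E)^{\geq j}$, each of which is an iterated extension of shifts of $k$. So $(G/E)\lot_EG\simeq0$ by \ref{null}, and multiplication $G\lot_EG\to G$ is a quasi-isomorphism. It follows that the surjective restriction map
$$C^*(G,G)\longrightarrow C^*(E,G)\simeq\RHom_{G^e}(G\lot_EG,G)$$
is a quasi-isomorphism. In each positive weight its kernel is the corresponding component of $\mathfrak k$.
\end{proof}

\begin{prop}\label{induction}
Let $m'$ be admissible and gauge equivalent to $m$, and suppose that $R_{m'}$ is commutative. Then for each $n\geq1$ some conjugate of $m'$ under $\exp\mathfrak p^0$ is congruent to $m$ modulo $F^n\mathfrak g$.
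\end{prop}
\begin{proof}
The case $n=1$ is trivial, and the hypotheses are preserved by conjugation under $\exp\mathfrak p^0$. So assume that $m'-m\in F^n\mathfrak p$, and let $u$ be its component of weight $n$. Write $m'=e^{\ad\gamma}m$ with $\gamma\in\mathfrak g^0$. Then
$$m'-m=\Big(1+\tfrac12\ad\gamma+\tfrac16(\ad\gamma)^2+\cdots\Big)[\gamma,m].$$
The operator in brackets is the identity plus terms which raise weight. Hence $[\gamma,m]\equiv u$ modulo $F^{n+1}$. That is, $u$ is a coboundary in $\mathfrak g/F^{n+1}\mathfrak g$.

Put $B=B_n$. The map $\sum_ic^{(i)}\mapsto\sum_i\tau^{i-1}c^{(i)}$ identifies the complex $\mathfrak g/F^{n+1}\mathfrak g$ with the weight one part of $C^*(G_B,G_B)$. In the same way it identifies $(\mathfrak p/\mathfrak k)/F^{n+1}$ with the weight one part of $C^*(E_B,E_B)$. Restricting inputs to $E$, we see that
$$\alpha\coloneqq[\tau^{n-1}u|_E]\in HH^2(E_B,E_B)$$
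maps to zero in $HH^2(E_B,G_B)$.

We claim that $\alpha$ vanishes over every affine open $W\subseteq U$. By \eqref{rees}, the flat $B_{n+1}$-algebras $S_{n+1}(m)$ and $S_{n+1}(m')$ are commutative. They are equal modulo $\tau^n$, and they are smooth over $W$. So over $W$ their identification modulo $\tau^n$ lifts to a homomorphism $S_{n+1}(m')\to S_{n+1}(m)$. The images of the generators give a Maurer--Cartan element for $m'$ of the form $\kappa+\tau^nv$, where $v$ is a section over $W$ of $L^1/\tau$. Subtracting the Maurer--Cartan equation for $m$ and $\kappa$ gives
$$\textstyle\sum u(\kappa,\dots,\kappa)+\partial v=0\quad\text{in }(L^2/\tau)|_W.$$
Multiplying by $\tau^{n-1}$ proves the claim.

By \ref{torelli} we conclude that $\alpha=0$. So $u$ is a coboundary in $(\mathfrak p/\mathfrak k)/F^{n+1}$, and by \ref{acyclic} it is a coboundary in $\mathfrak p/F^{n+1}\mathfrak p$. Choose $\eta\in\mathfrak p^0$ with $[\eta,m]\equiv u$ modulo $F^{n+1}$. Since $[\eta,m]\in F^n$, we have $e^{\ad\eta}m\equiv m+u\equiv m'$ modulo $F^{n+1}$. Replacing $m'$ by $e^{-\ad\eta}m'$ completes the induction.
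\end{proof}

\begin{thm}\label{thmB}
Let $R$ be as in Setup \ref{setup}, and let $R'$ be a complete local ring. If $\hE(R)$ and $\hE(R')$ are quasi-isomorphic, then $R\cong R'$.
\end{thm}
\begin{proof}
By \ref{transport} we may write $R=R_m$ and $R'=R_{m'}$, with $m'$ as in \ref{induction}. That proposition and \eqref{rees} give $R_m/F^n\cong R_{m'}/F^n$ for every $n$. Both rings are topologically generated by the finite-dimensional space $(E^1)^*$, so in each of them $F^n$ lies in any given power of the maximal ideal once $n$ is large. Hence the set $I_j$ of isomorphisms $R/\m^j\to R'/(\m')^j$ is nonempty for every $j$.

The set $I_j$ is a torsor under the linear algebraic group $\operatorname{Aut}(R/\m^j)$. The images in $I_j$ of the $I_{j'}$ with $j'\geq j$ form a descending chain of cosets of closed subgroups, which must stabilise. So $\varprojlim I_j$ is nonempty, and any of its elements is an isomorphism $R\cong R'$.
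\end{proof}

Theorem B follows by combining \ref{thmB} with \ref{kollar}.

\section{The derived contraction algebra}
In this section we show that the pointed derived contraction algebra knows the stable cohomology of the base (\ref{recover}), and deduce Theorems A and C. For noncommutative resolutions of isolated singularities, the passage from the derived quotient to the singularity category is due to Kalck and Yang \cite{KY}. We give a variant which needs neither a tilting bundle nor an isolated singularity.

\subsection{The base point}
\begin{setup}\label{models}
Let $R$ be a rational Gorenstein singularity. A \textbf{crepant model} of $R$ is one of the following.
\begin{enumerate}
\item[i)] A projective crepant resolution $\pi:X\to\spec R$. We put $\mathcal D=D(\mathrm{QCoh}\,X)$, write $\pi^*,\pi_*,\pi^!$ for the usual derived functors, and let $o$ be the skyscraper sheaf at a closed point of $X$.
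\item[ii)] A ring $A=\End_R(R\oplus M)$ of finite global dimension, where $M$ is MCM. We put $\mathcal D=D(A)$ and $e=\mathrm{id}_R$, and write $\pi^*=-\lot_ReA$, $\pi_*=(-)e$ and $\pi^!=\RHom_R(Ae,-)$. We let $o$ be the simple top of $eA$.
\end{enumerate}
\end{setup}
In both cases there are adjunctions $\pi^*\dashv\pi_*\dashv\pi^!$ with $\pi_*\pi^*\cong\mathrm{id}\cong\pi_*\pi^!$. The resulting natural transformation $\pi^*\to\pi^!$ is invertible on $R$: in the first case this is crepancy, and in the second it holds because $M$ is MCM. The object $o$ is compact, and $\pi_*o\cong k$.

Let $\cN\subseteq\mathcal D$ be the kernel of $\pi_*$. Its inclusion has the left adjoint $i^*=\cone(\pi^*\pi_*\to\mathrm{id})$. If $Q$ is a compact generator of $\mathcal D$ then $i^*Q$ is a compact generator of $\cN$, and so $\cN\simeq D(\Gamma)$ for $\Gamma=\REnd(i^*Q)$. In case ii) the choice $Q=A$ gives $\Gamma\simeq A/^{\mathbb L}AeA$ \cite{BCL}.

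\begin{defn}
The dga $\Gamma$ is the \textbf{derived contraction algebra} of the model, and $p\coloneqq i^*o$ is its \textbf{base point}. Let $\cN^+\subseteq\cN$ consist of the objects $N$ such that $\RHom(P,N)$ has bounded below cohomology for every compact $P\in\cN$. Any quasi-equivalence $\cN\simeq\cN'$ between the categories of two models carries $\cN^+$ to $\cN'^+$. It is \textbf{pointed} if the image of $p$ is isomorphic to $p'$ in $\cN'/\cN'^+$.
\end{defn}

\begin{prop}\label{recover}
The image of $p$ in the dg quotient $\cN/\cN^+$ does not depend on the choice of $o$, and its endomorphism dga is quasi-isomorphic to $\hE(R)$.
\end{prop}
\begin{proof}
Consider the functor $\Theta=\cone(\pi^*\to\pi^!):D^b(\mathrm{mod}\,R)\to\cN$. It kills $R$, so it descends to the dg category $\Dsg(R)$.

We claim that $\RHom(N,\Theta Y)\simeq0$ for all $N\in\cN^+$ and $Y\in D^b(\mathrm{mod}\,R)$. By adjunction $\RHom(N,\pi^!Y)\simeq0$. In particular $\RHom(N,\pi^*Y)\simeq0$ when $Y$ is perfect. So in computing a given group $\Hom(N,\pi^*Y[j])$ we may remove a finite part of a free resolution of $Y$, and assume that $\pi^*Y[j]$ lies in arbitrarily negative degrees. Now $N$ has bounded below cohomology as an object of $\mathcal D$. This is clear in case ii), and in case i) it follows by embedding $X$ in a projective space over $R$ and using Beilinson's resolution of the diagonal. The abelian category underlying $\mathcal D$ has finite global dimension, so the group vanishes. This proves the claim.

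The map $\pi^*k\to\pi^!k$ factors through $o$. By the octahedral axiom there is a map $p\to\Theta k$ whose cone is $\cone(o\to\pi^!k)$, and this lies in $\cN^+$. So $p\cong\Theta k$ in $\cN/\cN^+$, which proves the first assertion. By the claim, the endomorphism dga of this object is $\REnd_\cN(\Theta k)$, and
$$\RHom(\Theta k,\Theta Y)\simeq\RHom(p,\Theta Y)\simeq\RHom(o,\Theta Y).$$
We have $\RHom(o,\pi^!Y)\simeq\RHom_R(k,Y)$. Since $o$ is compact and $\pi^*R\simeq\pi^!R$, we also have $\RHom(o,\pi^*Y)\simeq Y\lot_R\RHom_R(k,R)$. We obtain an exact triangle
$$Y\lot_R\RHom_R(k,R)\longrightarrow\RHom_R(k,Y)\xrightarrow{\ \Theta\ }\RHom(\Theta k,\Theta Y)\longrightarrow$$
whose first map is composition. This is the triangle computing morphisms from $k$ to $Y$ in $\Dsg(R)$. Taking $Y=k$ shows that the dga map $\hE(R)\to\REnd(\Theta k)$ induced by $\Theta$ is a quasi-isomorphism.
\end{proof}

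For hypersurfaces we appeal to the following known result.

\begin{thm}[{\cite[5.9]{HK}, \cite[1.4]{Kal}}]\label{hk}
Let $R$ be an isolated hypersurface singularity and $R'$ a complete local ring of the same dimension. If $\Dsg(R)$ and $\Dsg(R')$ are quasi-equivalent, then $R\cong R'$.
\end{thm}

\begin{thm}[pointed derived Donovan--Wemyss conjecture]\label{thmA}
Let $R$ and $R'$ be rational Gorenstein singularities, and suppose that there is a pointed quasi-equivalence $\cN\simeq\cN'$ for some crepant models of $R$ and $R'$. If $R$ is not a hypersurface, or if $R$ and $R'$ are isolated of the same dimension, then $R\cong R'$.
\end{thm}
\begin{proof}
By \ref{recover} we have $\hE(R)\simeq\hE(R')$. If $R$ is not a hypersurface, apply Theorem B. The singularity category of a complete isolated Gorenstein singularity is idempotent complete, and is generated by $k$ up to summands \cite[Appendix A]{KMV}. So in the remaining case $\Dsg(R)\simeq\Dsg(R')$, and \ref{hk} applies.
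\end{proof}

\begin{rmk}
Conversely, an equivalence between two crepant models of $R$ which commutes with $\pi_*$ preserves $\Theta k$, and so is pointed. This applies to Bridgeland's flop equivalences \cite{Bri}, and to the equivalence given by a tilting bundle with $\mathcal O_X$ as a summand.
\end{rmk}

\subsection{Ranks}
Let $R$ be an isolated rational Gorenstein singularity. Every object of $\Dsg(R)$ is represented by an MCM module without free summands, unique up to isomorphism \cite{Buc}. The \textbf{rank} of the object is the rank of this module.

\begin{thm}\label{thmC}
Let $R$ and $R'$ be isolated rational Gorenstein singularities of the same dimension. Then $R\cong R'$ if and only if there is a quasi-equivalence $\Psi:\Dsg(R)\to\Dsg(R')$ which preserves ranks.
\end{thm}
\begin{proof}
One direction is trivial. For the other, by \ref{hk} we may assume that $R$ is not a hypersurface. If $N$ is MCM without free summands then so is its first syzygy, which represents $N[-1]$. A minimal complete resolution shows that $\dim\Hom_{\Dsg(R)}(N,k)$ is the minimal number of generators of $N$, which is $\operatorname{rank}N+\operatorname{rank}N[-1]$. Writing $k'$ for the residue field of $R'$, we deduce that
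$$\dim\Hom(N,\Psi k)=\dim\Hom(N,k')\qquad\text{for all }N\in\Dsg(R').$$
The category $\Dsg(R')$ is Krull--Schmidt and has Auslander--Reiten triangles. If $N_1\to N_2\to N_3\to$ is such a triangle and $W$ is any object, then
$$\dim\Hom(N_1,W)-\dim\Hom(N_2,W)+\dim\Hom(N_3,W)$$
is the multiplicity of $N_1$ in $W\oplus W[-1]$. Hence $\Psi k\oplus\Psi k[-1]\cong k'\oplus k'[-1]$. We saw before \ref{submodule} that $\hcE^0(R)$ is local, so $\Psi k$ is indecomposable, and therefore $k'$ is a shift of $\Psi k$. Thus $\hE(R)\simeq\hE(R')$, and Theorem B applies.
\end{proof}

\begin{rmk}
To remove the base point from Theorem A for isolated singularities, it would be enough to show that whenever $\Dsg(R)\simeq\Dsg(R')$ and $R$ is not a hypersurface, some quasi-equivalence sends $k$ to $k'$. The arguments above do not address this question.
\end{rmk}

\begin{footnotesize}
\begin{thebibliography}{CPRW}
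\bibitem[Avr]{Avr} L.~L. Avramov. Infinite free resolutions. In \emph{Six lectures on commutative algebra}, Progr. Math. 166, Birkh\"auser, 1998.
\bibitem[AV]{AV} L.~L. Avramov and O.~Veliche. Stable cohomology over local rings. \emph{Adv. Math.} 213 (2007), 93--139.
\bibitem[BJO]{BJO} P.~A. Bergh, D.~A. Jorgensen and S.~Oppermann. The negative side of cohomology for Calabi--Yau categories. arXiv:1208.5785.
\bibitem[Boo19]{Boo19} M.~Booth. The derived contraction algebra. arXiv:1903.12156.
\bibitem[Boo26]{Boo26} M.~Booth. On the classification of threefold flops. arXiv:2610.24864.
\bibitem[BCL]{BCL} C.~Braun, J.~Chuang and A.~Lazarev. Derived localisation of algebras and modules. \emph{Adv. Math.} 328 (2018), 555--622.
\bibitem[Bri]{Bri} T.~Bridgeland. Flops and derived categories. \emph{Invent. Math.} 147 (2002), 613--632.
\bibitem[BW]{BW} G.~Brown and M.~Wemyss. The classification of smooth 3-fold flops. arXiv:2610.31073.
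\bibitem[Buc]{Buc} R.-O. Buchweitz. \emph{Maximal Cohen--Macaulay modules and Tate cohomology}. Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem[CPRW]{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra. Lie, associative and commutative quasi-isomorphism. arXiv:1904.03585.
\bibitem[DW]{DW} W.~Donovan and M.~Wemyss. Noncommutative deformations and flops. \emph{Duke Math. J.} 165 (2016), 1397--1474.
\bibitem[Dri]{Dri} V.~Drinfeld. DG quotients of DG categories. \emph{J. Algebra} 272 (2004), 643--691.
\bibitem[DGI]{DGI} W.~G. Dwyer, J.~P.~C. Greenlees and S.~Iyengar. Duality in algebra and topology. \emph{Adv. Math.} 200 (2006), 357--402.
\bibitem[Fer]{Fer} L.~Ferraro. A bimodule structure for the bounded cohomology of commutative local rings. arXiv:1811.08938.
\bibitem[HK]{HK} Z.~Hua and B.~Keller. Cluster categories and rational curves. arXiv:1810.00749.
\bibitem[JKM]{JKM} G.~Jasso, B.~Keller and F.~Muro. The Donovan--Wemyss conjecture via the derived Auslander--Iyama correspondence. arXiv:2301.11593.
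\bibitem[Kal]{Kal} M.~Kalck. Classifying dg-categories of matrix factorizations. arXiv:2108.03292.
\bibitem[KY]{KY} M.~Kalck and D.~Yang. Relative singularity categories II: DG models. arXiv:1803.08192.
\bibitem[KMV]{KMV} B.~Keller, D.~Murfet and M.~Van den Bergh. On two examples by Iyama and Yoshino. \emph{Compos. Math.} 147 (2011), 591--612.
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.
\bibitem[Lef]{Lef} K.~Lef\`evre-Hasegawa. \emph{Sur les $A_\infty$-cat\'egories}. Thesis, Universit\'e Paris 7, 2003.
\bibitem[LX]{LX} C.~Li and C.~Xu. Stability of valuations and Koll\'ar components. \emph{J. Eur. Math. Soc.} 22 (2020); arXiv:1604.05398.
\bibitem[Lin]{Lin} M.~Linckelmann. Stable equivalences of Morita type for self-injective algebras and $p$-groups. \emph{Math. Z.} 223 (1996), 87--100.
\bibitem[Lod]{Lod} J.-L. Loday. \emph{Cyclic homology}. Second edition, Springer, 1998.
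\bibitem[Mar]{Mar} M.~Markl. Homotopy algebras are homotopy algebras. \emph{Forum Math.} 16 (2004), 129--160.
\bibitem[SV]{SV} J.~T. Stafford and M.~Van den Bergh. Noncommutative resolutions and rational singularities. \emph{Michigan Math. J.} 57 (2008), 659--674.
\bibitem[Xu]{Xu} C.~Xu. Finiteness of algebraic fundamental groups. \emph{Compos. Math.} 150 (2014), 409--414.
\bibitem[Zhu]{Zhu} Z.~Zhuang. Stability of klt singularities. arXiv:2307.10525.
\end{thebibliography}
\end{footnotesize}

\end{document}
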